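\documentclass[a4paper,11pt]{article}
\usepackage[small]{titlesec}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,top=3.5cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\osc}{\operatorname{osc}}
\numberwithin{equation}{section}

\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{theoremB*}{Theorem B}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Fact}[Thm]{Fact}

\title{Gossez's Theorem and the Sum Problem\\ for $n$-Cyclically Monotone Operators}
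\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine whether the nonreflexive theory of subdifferentials survives when cyclic monotonicity is assumed only up to a finite order. In every Banach space, a maximal monotone operator that is $3$-monotone and whose domain has an interior point is of Gossez type~(D). Without an interior point, no finite order suffices. For every $n\geq 3$, every nonreflexive space carries a maximal monotone, $n$-monotone operator that is not of type~(D) and for which Rockafellar's sum theorem fails.
\end{abstract}

\section{Introduction}
Throughout, $X$ is a real Banach space with dual $X^*$ and pairing $\langle\cdot,\cdot\rangle$. An operator $A:X\rightrightarrows X^*$ with graph $\Gr(A)$ is \emph{$n$-cyclically monotone}, or \emph{$n$-monotone}, if
\[
\sum_{i=1}^n\langle a_{i+1}-a_i,a_i^*\rangle\le 0\qquad\text{for all }(a_1,a_1^*),\dots,(a_n,a_n^*)\in\Gr(A),\quad a_{n+1}:=a_1 .
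\]
These classes decrease as $n$ grows; see \cite{Asplund,BBBRW} for their basic theory. The case $n=2$ is ordinary monotonicity. The maximal monotone operators that are $n$-monotone for every $n$ are the subdifferentials of proper convex lower semicontinuous (lsc) functions \cite{RockSub}. Below, maximality is always meant among all monotone operators.\smallskip

In a reflexive space, every maximal monotone operator $A$ has the following properties.\medskip

$(P_1)$\, $A$ is of \emph{type} (D): every pair in $X^{**}\times X^*$ that is monotonically related to $\Gr(A)$ is the weak$^*\times$norm limit of a bounded net in $\Gr(A)$.\smallskip

$(P_2)$\, The norm closures of the domain and of the range of $A$ are convex.\smallskip

$(P_3)$\, $A+B$ is maximal monotone whenever $B$ is maximal monotone and $\dom A$ meets $\inte(\dom B)$.\medskip

\noindent In a nonreflexive space the two ends of the scale behave differently. Gossez \cite{Gossez71} proved that subdifferentials are always of type~(D). They therefore satisfy $(P_2)$, and $(P_3)$ holds for any two of them. For $n=2$, he found an everywhere defined skew operator on $\ell_1$ that is not of type~(D) \cite{Gossez72}, and further examples appear in \cite{BS,BBWY}. Whether Rockafellar's sum theorem $(P_3)$ \cite{RockSum} holds without reflexivity was open from 1970 until Yang \cite{Yang} disproved it in September 2026. Bo\c{t} \cite{Bot} then gave an explicit example in which $B$ is a normal cone operator.\smallskip

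This leaves the intermediate cases of Gossez's theorem and of Rockafellar's problem:
\begin{center}
\emph{Does some finite order of cyclic monotonicity restore $(P_1)$--$(P_3)$?}
\end{center}
There are reasons to expect that order three does. A nonzero skew operator is never $3$-monotone. A continuous linear $3$-monotone operator factors through a Hilbert space \cite{BG}, and is therefore of type~(D) by \cite{BB}. Moreover, Armeniakos and Daniilidis \cite{AD} showed that a maximal monotone, $3$-monotone operator with only one representative function is a subdifferential. For general nonlinear operators the question was, to our knowledge, undecided for every $n\geq3$.\bigskip

\textit{Contributions.}\medskip

Section~\ref{sec-3} extends Gossez's theorem to order three when the domain has an interior point.

\begin{theoremA*}
Let $A:X\rightrightarrows X^*$ be maximal monotone and $3$-monotone, with $\inte(\dom A)\neq\varnothing$. Then $A$ is of type {\normalfont(D)}. In particular, the closure of its range is convex.
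\end{theoremA*}

By Gossez's example, $3$ cannot be replaced by $2$. Section~\ref{sec-4} shows that the interior point cannot be traded for any higher order, so the general answer is negative.

\begin{theoremB*}
Let $X$ be nonreflexive and let $n\geq3$. There is a maximal monotone, $n$-monotone operator $A:X\rightrightarrows X^*$ such that:\smallskip\\
{\normalfont(i).} the closure of $\dom A$ is not convex, and $A$ is not of type {\normalfont(D)};\smallskip\\
{\normalfont(ii).} $A+N_U$ is not maximal monotone, where $N_U$ is the normal cone operator of a suitable closed ball $U$ of positive radius centred at a point of $\dom A$.
\end{theoremB*}

For Theorem~A, as in \cite{AD}, we consider the Fitzpatrick function $F_A$ and its conjugate, and apply $3$-monotonicity to the points in the supremum defining $F_A$. In \cite{AD} the two functions agree by hypothesis, and one triangle suffices. We work in the bidual without that hypothesis, and use a random walk along triangles. Functions resembling those classified in \cite{AD}, support functions plus indicators, serve as building blocks for Theorem~B. Their subgradients are all subgradients at the apex, which gives us estimates that are independent of scale.\medskip

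\noindent\textit{Organization of the paper.} Section~\ref{sec-2} collects notation and the results quoted from the literature. Sections~\ref{sec-3} and~\ref{sec-4} prove Theorems~A and~B and can be read independently.

\section{Preliminaries}\label{sec-2}

\noindent\textbf{Fitzpatrick functions.} For a monotone operator $A$ with nonempty graph, the function
\[
F_A(x,x^*):=\sup_{(a,a^*)\in\Gr(A)}\bigl\{\langle a,x^*\rangle+\langle x-a,a^*\rangle\bigr\}
\]
is convex and agrees with the pairing on $\Gr(A)$ \cite{Fitz}. For $\gamma\in\R$, let $Z_\gamma$ be the set of convex combinations $\sum\lambda_i(a_i,a_i^*)$ of points of $\Gr(A)$ with $\sum\lambda_i\langle a_i,a_i^*\rangle<\gamma$. This set is convex, and $F_A<\gamma$ on it. The function $F_A$ is proper, and it is the conjugate of the function equal to the pairing on $\Gr(A)$ and to $+\infty$ elsewhere. So the Fenchel--Moreau theorem gives
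\begin{equation}\label{eq:FM}
F_A^*(x^*,x^{**})<\gamma\quad\Longrightarrow\quad (x^{**},x^*)\in\overline{Z_\gamma}^{\,w^*\times w^*}\subseteq X^{**}\times X^*.
\end{equation}

\noindent\textbf{Convexity gaps.} We write $i_C$ for the indicator function of a set $C$, and $t_+=\max\{t,0\}$. For a continuous convex function $f$, put
\[
D_f(a,b):=f(b)-f(a)-f'(a;b-a)\geq0 .
\]
This quantity is additive in $f$. If $u\geq0$ is continuous and convex, and $\ell\in X^*$ satisfies $\ell(a)>0$, then
\begin{equation}\label{eq:gaps}
D_{u^2}(a,b)\geq (u(b)-u(a))^2,\qquad D_{\ell_+}(a,b)\geq-\ell(b).
\end{equation}
If $\Phi-f$ is convex and $\xi_i\in\partial\Phi(a_i)$, then $\langle a_{i+1}-a_i,\xi_i\rangle\le\Phi(a_{i+1})-\Phi(a_i)-D_f(a_i,a_{i+1})$. Summing along a cycle, we get
\begin{equation}\label{eq:cycgap}
\sum_i\langle a_{i+1}-a_i,\xi_i\rangle\le-\sum_iD_f(a_i,a_{i+1}).
\end{equation}

\noindent\textbf{Means.} For $S\in[0,\infty)^n$, put
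\[
G(S):=(S_1\cdots S_n)^{1/n},\qquad V(S):=\sum_iS_i-nG(S)\geq0,\qquad \osc S:=\max_iS_i-\min_iS_i.
\]
Operations on such vectors are coordinatewise. The mean $G$ is multiplicative and superadditive, and
\begin{equation}\label{eq:V}
V(S)\le16\,n\,(\osc\sqrt S)^2 .
\end{equation}
To check this, normalize $\max S_i=1$ and set $h=\osc\sqrt S$. If $h\geq1/2$, use $V(S)\le n$. Otherwise, $V(S)\le\sum(S_i-1-\log S_i)\le\sum(1-S_i)^2/S_i\le16nh^2$.\bigskip

\noindent\textbf{Three known results.} The first is due to Rockafellar \cite{RockLoc}.

\begin{Fact}\label{fact:loc}
If $A$ is maximal monotone and $\inte(\dom A)\neq\varnothing$, then $\inte(\dom A)$ is convex and dense in $\dom A$, and $A$ is locally bounded at each of its points.
\end{Fact}

\noindent In the second, the criterion is from \cite{MS09,MS10} and the convexity statement is from \cite{VZ}.

\begin{Fact}\label{fact:D}
Let $A$ be maximal monotone. Then $A$ is of type {\normalfont(D)} if and only if $F_A^*(x^*,x^{**})\geq\langle x^*,x^{**}\rangle$ on $X^*\times X^{**}$. In that case $A$ satisfies $(P_2)$.
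\end{Fact}

\noindent The third goes back to Singer and Pe{\l}czy\'nski; see \cite{Rosenthal}.

\begin{Fact}\label{fact:basis}
Every nonreflexive Banach space contains a bounded basic sequence $(b_j)$ on whose span the functional $\sum\alpha_jb_j\mapsto\sum\alpha_j$ is bounded.
\end{Fact}

\section{Case of Domains with Nonempty Interior}\label{sec-3}

When type (D) fails, there is a triangular sequence of the kind used by James \cite{James}. To exclude it we need a random walk on increasing homeomorphisms of $\R$ whose steps close up into triangles, but which nevertheless drifts to $-\infty$. Symmetric walks, which correspond to $2$-cycles, cannot drift in this way \cite{DKNP}.

\begin{Lem}\label{lem:walk}
There is a finite family $\mathcal G$ of increasing homeomorphisms of $\R$ with the following property. Choose $g\in\mathcal G$ uniformly, and let $s=g$ with probability $2/3$ and $s=g^{-2}$ with probability $1/3$. Then for every $\eta>0$ there are $\e\in(0,1)$ and a finitely supported probability measure $\nu$ on $\R$ with
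\begin{equation}\label{eq:nu}
\nu([0,\infty))\le\eta,\qquad \bigl\|\nu-\e\delta_0-(1-\e)\,\mathbb E[s_*\nu]\bigr\|_1\le\e\eta .
\end{equation}
\end{Lem}

\begin{proof}
Let $g_0(t)=\lfloor t\rfloor+(t-\lfloor t\rfloor)^2$, and let $\mathcal G$ consist of the maps $t\mapsto g_0(t+\frac l{90})-\frac l{90}$ for $0\le l<90$. If $h$ is increasing and commutes with integer translations, comparison with $\int_t^{t+1}h$ gives
\[
\frac1{90}\sum_{l=0}^{89}\Bigl(h\bigl(t+\tfrac l{90}\bigr)-t-\tfrac l{90}\Bigr)\le\int_0^1(h(u)-u)\,du+\frac1{180}.
\]
The integral equals $-1/6$ for $h=g_0$ and $3/10$ for $h=g_0^{-2}$. Hence, for every $t$,
\[
\mathbb E[s(t)-t]\le-\frac19+\frac1{10}+\frac1{180}=-\frac1{180},\qquad |s(t)-t|\le1 .
\]
Let $\nu_0=\delta_0$ and $\nu_{k+1}=\mathbb E[s_*\nu_k]$. These are the laws of the Markov chain $t\mapsto s(t)$ started at~$0$. Chebyshev's inequality for its martingale part gives $\nu_k([0,\infty))\le180^2/k$. Put
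\[
\nu=\sum_{k<K}\e(1-\e)^k\nu_k+(1-\e)^K\nu_K .
\]
The norm in \eqref{eq:nu} is at most $2(1-\e)^{K+1}$. Both requirements hold if we take $\e$ small and then $K$ large.
\end{proof}

\begin{Prop}\label{prop:chain}
Let $A$ be $3$-monotone and let $(z_j,z_j^*)_{j\geq1}$ be a bounded sequence in $X\times X^*$. Assume that $A$ has a bounded selection $A_0$ defined on $\conv\{z_j:j\geq1\}$. Then
\[
\inf_{i<j}\,\langle z_i,z_j^*\rangle\le\sup_jF_A(z_j,z_j^*).
\]
\end{Prop}

\begin{proof}
Denote the left side by $\alpha$, and let $M$ bound the norms of the $z_j$, the $z_j^*$ and the values of $A_0$. Fix $\eta>0$, take $\e$ and $\nu$ from Lemma~\ref{lem:walk}, and let $Q=\{0\}\cup\operatorname{supp}\nu$. For a strictly increasing map $\iota$ from a finite subset of $\R$ to $\mathbb N$, and for each of the finitely many values $h$ of $s$, put
\[
y(\iota)=\sum_{t\in Q}\nu(\{t\})\,z_{\iota(t)},\qquad k_h(\iota)=\bigl\langle y(\iota\circ h)-y(\iota),\,A_0y(\iota)\bigr\rangle ,
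\]
whenever these are defined. The function $k_h$ is bounded and depends only on the set $\iota(Q\cup hQ)$, whose cardinality is fixed. By Ramsey's theorem there is an infinite $I\subseteq\mathbb N$ such that each $k_h$ oscillates by at most $\e\eta$ over the maps with values in $I$.

Fix such a map $\iota$, defined on the union of the sets $Q$, $gQ$, $g^2Q$, $g^{-2}Q$ for $g\in\mathcal G$. Applying $3$-monotonicity at the points $y(\iota)$, $y(\iota\circ g)$, $y(\iota\circ g^2)$ yields
\[
k_g(\iota)+k_g(\iota\circ g)+k_{g^{-2}}(\iota\circ g^2)\le0 .
\]
Thus $\frac23k_g(\iota)+\frac13k_{g^{-2}}(\iota)\le\e\eta$. Write $y=y(\iota)$, $\bar y=\mathbb E[y(\iota\circ s)]$ and $j=\iota(0)$. Averaging over $g$ and using \eqref{eq:nu}, we obtain
\[
\langle\bar y-y,A_0y\rangle\le\e\eta,\qquad \|\e(z_j-y)+(1-\e)(\bar y-y)\|\le M\e\eta .
\]
It follows that $\langle z_j-y,A_0y\rangle\geq-(1+M^2)\eta$. Since $\iota(t)<j$ for $t<0$, we also have $\langle y,z_j^*\rangle\geq\alpha-2M^2\eta$. Inserting $(y,A_0y)$ in the supremum defining $F_A$ gives
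\[
F_A(z_j,z_j^*)\geq\alpha-(1+3M^2)\eta .
\]
As $\eta$ is arbitrary, the result follows.
\end{proof}

\noindent\rule{4cm}{1.6pt}\smallskip\newline
\noindent\textit{Proof of Theorem~A.}\smallskip\newline
After a translation, Fact~\ref{fact:loc} provides $\rho,M>0$ such that $Av$ is nonempty and bounded by $M$ whenever $\|v\|\le\rho$. Suppose that $A$ is not of type (D). By Fact~\ref{fact:D} there are $x^*$, $x^{**}$ and real numbers $\gamma,\alpha$ with
\[
F_A^*(x^*,x^{**})<\gamma<\alpha<\langle x^*,x^{**}\rangle .
\]
We choose $(z_j,z_j^*)\in Z_\gamma$ inductively so that
\[
\langle z_j,x^*\rangle>\alpha,\qquad \langle z_i,z_j^*\rangle>\alpha\quad(i<j),\qquad \|z_j\|<\|x^{**}\|+1 .
\]
By \eqref{eq:FM}, the pairs in $Z_\gamma$ satisfying the first two conditions form a convex set with $(x^{**},x^*)$ in its $w^*\times w^*$-closure. If none of them satisfied the third, some functional of norm one would be at least $\|x^{**}\|+1$ on all their first components, hence at $x^{**}$. This is impossible, so the choice can be made.

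Testing $F_A(z_j,z_j^*)<\gamma$ at the points $\|v\|\le\rho$ gives $\rho\|z_j^*\|\le\gamma+M(\|z_j\|+\rho)$. So the sequence is bounded. Take $v_0^*\in A0$ and put
\[
(w_j,w_j^*)=(1-\eta)(z_j,z_j^*)+\eta\,(0,v_0^*).
\]
We have $F_A(w_j,w_j^*)\le(1-\eta)\gamma$, so for a small fixed $\eta>0$,
\begin{equation}\label{eq:contra}
\sup_jF_A(w_j,w_j^*)<\inf_{i<j}\langle w_i,w_j^*\rangle .
\end{equation}
Every $y\in\conv\{w_j\}$ has the form $(1-\eta)z$ with $(z,z^*)\in\conv\{(z_j,z_j^*)\}$. Since $z\in\conv(\dom A)$, Fact~\ref{fact:loc} shows that $y\in\dom A$. For $y^*\in Ay$ and $\|v\|\le\rho$,
\[
\langle z-y,y^*\rangle\le\gamma-\langle y,z^*\rangle,\qquad \langle v-y,y^*\rangle\le M\|v-y\| .
\]
Adding these with weights $1-\eta$ and $\eta$ bounds $\eta\langle v,y^*\rangle$ uniformly. Hence $A$ is bounded on $\conv\{w_j\}$, and \eqref{eq:contra} contradicts Proposition~\ref{prop:chain}. The statement on the range follows from Fact~\ref{fact:D}.\hfill$\square$

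\section{Case of Arbitrary Domains}\label{sec-4}

We first build $n$-monotone vector fields $T_J$, each involving finitely many coordinates, whose norms blow up as $J\to\infty$. The operator of Theorem~B is a mixture of them plus a subdifferential. The mixture is controlled by switches, and the operator has values only where some switch is fully on. Distant switches cost very little, which gives maximality. They require a coordinate of size $4$, which makes the domain nonconvex.\smallskip

Fix $n\geq3$ and set
\[
\Lambda=4^{4n+8},\qquad H=2^{n+1},\qquad d=2H+1,\qquad \kappa=10^5n^2 .
\]
Let $Y$ be the closed span of a sequence $(b_j)$ as in Fact~\ref{fact:basis}, and put $e_j=b_{2j-1}$ and $f_j=b_{2j}-b_{2j-1}$. Every $y\in Y$ has an expansion
\[
y=\sum_{j\geq1}\bigl(\mu_j(y)e_j+\zeta_j(y)f_j\bigr),\qquad\text{and we put}\quad t_J:=\sum_{j\geq J}\mu_j .
\]
The sequences $(\mu_j)$, $(\zeta_j)$ and $(t_j)$ are bounded and weak$^*$ null in $Y^*$. We work on the closed convex cone
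\[
C:=\{y\in Y:\ \mu_j(y)\geq0\text{ for all }j\},
\]
on which $t_1\geq t_2\geq\dots\geq0$. Given a cycle $a_1,\dots,a_n\in C$ with $a_{n+1}=a_1$, and a $Y^*$-valued map $T$ on it, we write
\[
[T]:=\sum_{i=1}^n\langle a_{i+1}-a_i,T(a_i)\rangle .
\]
Terms carrying a zero weight are always omitted.

\subsection{Descents}

Put $r_k=\exp(-\Lambda^{k+1})$ for $k\geq0$, so that $r_{k+1}=r_k^\Lambda$. Define the \emph{level} of a number $t>0$ by
\[
\tau(t)=\log_\Lambda\log(1/t)-1\quad\text{if }t\le r_0,\qquad \tau(t)=0\quad\text{if }t>r_0 .
\]
Thus $\tau$ is nonincreasing and $\tau(r_k)=k$. Let $\beta$ be the even function equal to $1$ on $[0,\frac14]$, to $\cos(\pi(\sigma-\frac14))$ at $\sigma\in[\frac14,\frac34]$, and to $0$ beyond $\frac34$. It is $\pi$-Lipschitz, and the numbers $p_j(\sigma):=\beta(\sigma-j)^2$, $j\geq0$, sum to one for each $\sigma\geq0$.

Let $a\in C$ and $t_J(a)>0$. The \emph{descent at $a$ from $J$} is the strictly decreasing Markov chain that starts at $J$, stops at $0$, and moves from $j\geq1$ to $j'$ with probability
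\[
p_{j'}\bigl(\min\{\tau(t_j(a)),\,j-1\}\bigr).
\]
A \emph{trajectory} is a path of positive probability. The definition has the following consequence:
\begin{equation}\label{eq:noskip}
\text{if $k\le P$ and $t_{P+1}(a)\le r_k$, every trajectory at $a$ from $J\geq k$ meets $[k,P]$.}
\end{equation}
Indeed, a step from a state above $P$ cannot land below $k$.

Put $T_0=0$ and, summing over the steps of the descent at $a$ from $J$,
\[
T_J(a):=-\,\mathbb E\sum_{j\to j'}\frac{2^{-j'}}{t_j(a)}\;t_j\ \in Y^* .
\]
This is a continuous function of $t_1(a),\dots,t_J(a)$. If every trajectory visits $L$, which is automatic for $L=0$, then for $b\in C$
\begin{equation}\label{eq:edge}
\langle b-a,T_J(a)-T_L(a)\rangle=\mathbb E\sum_{j\to j',\ j>L}2^{-j'}\Bigl(1-\frac{t_j(b)}{t_j(a)}\Bigr)\le2^{1-L}.
\end{equation}
The next lemma is a weighted form of $n$-monotonicity. Its use of geometric means is in the spirit of the multiplicative cyclic monotonicity of \cite{PW}.

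\begin{Lem}\label{lem:weighted}
Let $a_1,\dots,a_n\in C$, $S\in[0,\infty)^n$ and $J\geq L\geq0$. Assume that, whenever $S_i>0$, the descent at $a_i$ from $J$ is defined and all its trajectories visit $L$. Then
\[
[S\,(T_J-T_L)]\le4\,(2^{-L}-2^{-J})\,V(S).
\]
\end{Lem}

\begin{proof}
We use induction on $J$, the case $J=L$ being trivial. Let $J>L$ and $c=4(2^{-L}-2^{-J})$. When $S_i>0$, put
\[
\sigma_i=\min\{\tau(t_J(a_i)),J-1\},\qquad \e_i=\sum_j2^{-j}p_j(\sigma_i),\qquad \lambda_i=\frac{t_J(a_{i+1})}{t_J(a_i)} .
\]
The weights $S^j=S\,p_j(\sigma)$ vanish unless $L\le j<J$. For those $j$ the induction hypothesis applies to them, and $4(2^{-L}-2^{-j})\le c-2\cdot2^{-j}$. Conditioning on the first step gives
\[
[S(T_J-T_L)]\le\sum_iS_i\e_i(1-\lambda_i)-2\sum_j2^{-j}V(S^j)+c\sum_jV(S^j).
\]
By superadditivity of $G$, we have $\sum_j2^{-j}V(S^j)\geq\sum_iS_i\e_i-nG(S\e)$. Therefore
\[
[S(T_J-T_L)]-cV(S)\le2nG(S\e)-\sum_iS_i\e_i(1+\lambda_i)+cn\Bigl(G(S)-\sum_jG(S^j)\Bigr).
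\]
If some $S_i$ is zero, the right side is nonpositive. Otherwise, by the AM--GM inequality and $c\le4$, it suffices to prove
\begin{equation}\label{eq:star}
4\Bigl(1-\sum_jG(p_j(\sigma))\Bigr)\le G(\e)\bigl(G(1+\lambda)-2\bigr).
\end{equation}
Let $\Delta=\osc\log t_J(a_i)$. Since $\prod\lambda_i=1$ and $\sum|\log\lambda_i|\geq2\Delta$, convexity of $\log\cosh$ gives
\[
G(1+\lambda)=2\,G\bigl(\cosh(\tfrac12\log\lambda)\bigr)\geq2\cosh(\Delta/n)\geq2+\Delta^2/n^2 .
\]
Let $h=\min\{1,\osc\sigma\}$ and $\bar\sigma=\max\sigma_i$. If $h=0$, the left side of \eqref{eq:star} vanishes, so assume $h>0$. The smallest $\sigma_i$ is then less than $J-1$ and equals $\tau(t_J(a_i))$. Hence
\[
\Delta\geq\Lambda^{\bar\sigma+1}(1-\Lambda^{-h})\geq\tfrac12\Lambda^{\bar\sigma+1}h .
\]
As $\e_i\geq2^{-\bar\sigma-1}$, the right side of \eqref{eq:star} is at least $\Lambda^2h^2/(8n^2)\geq2000h^2$. This settles the case $h=1$. If $h<1$, at most three of the vectors $p_j(\sigma)$ are nonzero, and \eqref{eq:V} gives
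\[
1-\sum_jG(p_j(\sigma))=\frac1n\sum_jV(p_j(\sigma))\le48\pi^2h^2\le500h^2 .\qedhere
\]
\end{proof}

\subsection{Definition of the Operator}

A \emph{label} is a sequence of integers $1\le s_0<s_1<\dots<s_d$. Assign to each label an odd integer $m>s_d$, with different integers for different labels. We call these integers \emph{markers}. For a marker $m$ with label $(s_i)$, write
\[
L(m)=s_0,\qquad k(m)=s_{H+1},\qquad \rho_i=r_{s_i},\qquad o_i=t_{s_i}-\mu_m .
\]
The dependence of $s_i$, $\rho_i$ and $o_i$ on $m$ is suppressed. Note that $o_i\geq0$ on $C$, and that
\begin{equation}\label{eq:rho}
(2n+1)\rho_{i}\le\rho_{i-1}^2\qquad(1\le i\le d).
\end{equation}
Define $u_m:Y\to\R^3$, whose components are nonnegative and convex, by
\[
u_m=\Bigl((|\zeta_m|-1)_+,\ \ \bigl(|\zeta_m|-1-\mu_m/\rho_0\bigr)_+,\ \ \bigl(|\zeta_m|-1-\textstyle\sum_{i=1}^do_i/\rho_{i-1}\bigr)_+\Bigr).
\]
With the Euclidean norm on $\R^3$, put
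\[
g_m=\sum_{1\le j<i\le d}\bigl(\mu_m-o_i/\rho_j\bigr)_+,\qquad \varphi_m=g_m+\kappa\,2^{-L(m)}|u_m|^2,\qquad \Phi=i_C+\sum_m\varphi_m .
\]
Each $g_m$ is sublinear, and each $\varphi_m$ is nonnegative, convex and continuous on $Y$. So $\Phi$ is convex and lsc. On $C$ we have
\begin{equation}\label{eq:Phi}
0\le\Phi\le d^2t_1+3\kappa\sum_m(|\zeta_m|-1)_+^2<+\infty .
\end{equation}
The switches are given by
\[
\theta_m=\frac\pi2\min\bigl\{1,\,4\,|u_m-(3,2,3)|\bigr\},\qquad w_m=\cos^2\theta_m\prod_{m'<m}\sin^2\theta_{m'},\qquad W=\prod_m\sin^2\theta_m ,
\]
where the products run over markers. Thus $W=1-\sum_mw_m$. At points of $C$,
\begin{align}
w_m>0\ &\Longrightarrow\ |\zeta_m|>3,\quad \tfrac12\rho_0<\mu_m<\tfrac32\rho_0,\quad o_i\le\rho_{i-1}\ \ (1\le i\le d),\label{eq:zone}\\
\theta_m=0\ &\Longleftrightarrow\ |\zeta_m|=4,\quad \mu_m=\rho_0,\quad o_1=\dots=o_d=0 .\label{eq:core}
\end{align}
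Near any given point, all but finitely many $\theta_m$ equal $\pi/2$. Moreover, $t_m\geq\rho_0/2$ on the support of $w_m$ in $C$. Hence $W$ and
\[
B:=\sum_mw_mT_m
\]
are continuous on $C$. Let $E=\{a\in C:W(a)=0\}$, which is the set of points of $C$ where some $\theta_m$ vanishes. We define $A:Y\rightrightarrows Y^*$ by
\begin{equation}\label{eq:A}
Aa=B(a)+\partial\Phi(a)\quad\text{if }a\in E,\qquad Aa=\varnothing\quad\text{otherwise}.
\end{equation}
If $a\in E$ has a finite expansion, all but finitely many $\varphi_m$ vanish at $a$ and so have the subgradient $0$ there. Such points therefore belong to $\dom A$.

\subsection{Cyclic Monotonicity of Order $n$}

The switch $m$ is paid for only by a term of size $2^{-L(m)}$. We must therefore show that it does not affect the descent below the state $L(m)$, unless the cycle already contains a large negative term.

We say that a marker $m$ \emph{confines} $a\in C$ if $t_m(a)>0$, $t_{m+1}(a)\le r_{k(m)}$, and every trajectory at $a$ from a state $J\geq k(m)$ visits $L(m)$. A pair $(a,b)\in C\times C$ is \emph{admissible} for $m$ if:\smallskip

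(a) $D_{g_m}(a,b)\le2n$;\smallskip

(b) there is a trajectory at $a$, from some $J\geq m$, such that $t_j(b)\le t_j(a)^{1/2}$ for each of its states $j>L(m)$ with $t_j(a)\le r_0$.

\begin{Lem}\label{lem:confine}
Let $a_1,\dots,a_n$ be a cycle in $C$ with $w_m(a_1)>0$, all of whose pairs $(a_l,a_{l+1})$ are admissible for $m$. Then $m$ confines every point of the cycle.
\end{Lem}

\begin{proof}
Put $v=\mu_m+\rho_1$. Call a point \emph{$h$-thin} if $o_i\le\rho_{i-h}$ there for all $h<i\le d$. In Steps 1 and~2, the pair $(a,b)$ is admissible, $a$ is $h$-thin with $1\le h\le H$, and $v(a)\le r_0$. We use the trajectory given by (b).\medskip

\noindent\textit{Step 1.} We show that $v(b)\le v(a)^{1/4}$. Since $t_{m+1}(a)\le o_d(a)\le\rho_{d-h}$, the trajectory has a state $P\in[s_{d-h},m]$, by \eqref{eq:noskip}. At this state,
\[
t_P(a)\le\mu_m(a)+o_{d-h}(a)\le\mu_m(a)+\rho_{d-2h}\le v(a).
\]
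Thus $\mu_m(b)\le t_P(b)\le v(a)^{1/2}$, and $v(b)\le2v(a)^{1/2}\le v(a)^{1/4}$. In particular, $\mu_m(b)\le1$.\medskip

\noindent\textit{Step 2.} We show that $b$ is $(2h+3)$-thin. Let $2h+3<i\le d$ and $j=i-h-1$, so that $o_i(a)\le\rho_{j+1}$. We use \eqref{eq:rho} repeatedly.

Suppose first that $\mu_m(a)>\rho_j$. Then $\mu_m-o_i/\rho_j$ is positive at $a$. By (a) and \eqref{eq:gaps},
\[
o_i(b)\le\rho_j\,(2n+\mu_m(b))\le\rho_{j-1}\le\rho_{i-2h-3}.
\]
Suppose now that $\mu_m(a)\le\rho_j$. Then $t_{s_i}(a)\le2\rho_j\le\rho_{j-1}$, so the trajectory has a state $P\in[s_{j-1},s_i-1]$, by \eqref{eq:noskip}. We have $t_P(a)\le\mu_m(a)+o_{j-1}(a)\le2\rho_{j-1-h}$. By (b),
\[
o_i(b)\le t_P(b)\le(2\rho_{j-1-h})^{1/2}\le\rho_{j-2-h}=\rho_{i-2h-3}.
\]

\noindent\textit{Step 3.} By \eqref{eq:zone}, $a_1$ is $1$-thin and $\rho_0^4\le v(a_1)\le\rho_0^{1/4}$. Also $\rho_0^{4^{-n}}\le r_0$, because $\rho_0\le r_0^\Lambda$. By induction, for $1\le l\le n$ the point $a_l$ is $(2^{l+1}-3)$-thin, $v(a_l)\le\rho_0^{4^{-l}}$, and $v(a_{l+1})\le v(a_l)^{1/4}$. Reading the last inequality backwards from $a_{n+1}=a_1$ gives $v(a_l)\geq\rho_0^{4^{n+1}}$.

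In particular, every point of the cycle is $H$-thin. At each of them, $t_{m+1}\le o_d\le\rho_{H+1}=r_{k(m)}$ and $o_{H+1}\le\rho_1\le\rho_0^\Lambda$. For $k(m)\le P\le m$ it follows that
\[
\rho_0^{4^{n+2}}\le v-\rho_1=\mu_m\le t_P\le v\le\rho_0^{4^{-n}} .
\]
Since $\Lambda^{1/4}=4^{n+2}$, this gives $|\tau(t_P)-L(m)|\le1/4$. As $P-1\geq L(m)+1$, the descent moves from $P$ to $L(m)$ with probability one. By \eqref{eq:noskip}, every trajectory from $J\geq k(m)$ contains such a state $P$.
\end{proof}

\begin{Prop}\label{prop:mono}
The operator \eqref{eq:A} is $n$-monotone.
\end{Prop}

\begin{proof}
Take a cycle $a_1,\dots,a_n$ in $E$. Let $m_1<\dots<m_N$ be the markers whose weight does not vanish identically on it. Regarding all functions as vectors indexed by the cycle, put
\[
L_l=L(m_l),\quad L_0=0,\qquad \omega_l=\osc\theta_{m_l},\qquad \Omega_l=\omega_1+\dots+\omega_l,\qquad U_l=\sum_{j\geq l}w_{m_j}.
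\]
On the cycle, $U_1=1$, $w_{m_l}=U_l\cos^2\theta_{m_l}$ and $U_{l+1}=U_l\sin^2\theta_{m_l}$. Hence
\begin{equation}\label{eq:osc}
\osc\sqrt{w_{m_l}}\le\Omega_l,\qquad \osc\sqrt{U_{l+1}}\le\Omega_l .
\end{equation}
Since $\theta_m$ is a $2\pi$-Lipschitz function of $u_m$, we have $\omega_l^2\le40n\sum_i|u_{m_l}(a_{i+1})-u_{m_l}(a_i)|^2$. Write $\mathcal D_l=\sum_iD_{g_{m_l}}(a_i,a_{i+1})$. By \eqref{eq:gaps}, \eqref{eq:cycgap} and the choice of $\kappa$, it suffices to prove
\begin{equation}\label{eq:goal}
[B]\le\sum_l\mathcal D_l+2500\,n\sum_l2^{-L_l}\omega_l^2 .
\end{equation}

\noindent\textit{Step 1.} We decompose $B$. Let $q$ be the first index such that $m_q$ fails to confine some point of the cycle, with $q=N+1$ if there is none. Let $l<\min\{q,N\}$. At a point where $w_{m_{l+1}}>0$,
\[
\tfrac12r_{L_{l+1}}<\mu_{m_{l+1}}\le t_{m_l+1}\le r_{k(m_l)} .
\]
Consequently $L_{l+1}\geq k(m_l)>L_l$. On the cycle we may write
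\[
B=\sum_{l<q}\Bigl(U_l\,(T_{L_l}-T_{L_{l-1}})+w_{m_l}(T_{m_l}-T_{L_l})\Bigr)+R,\qquad R=\sum_{l\geq q}w_{m_l}(T_{m_l}-T_{L_{q-1}}).
\]
In each of these differences, every trajectory from the upper index visits the lower one, by confinement. Lemma~\ref{lem:weighted}, \eqref{eq:V}, \eqref{eq:osc} and $V(U_1)=0$ give
\begin{equation}\label{eq:BR}
[B-R]\le128\,n\sum_{l<q}2^{-L_l}\Omega_l^2 .
\end{equation}

\noindent\textit{Step 2.} We estimate $[R]$. If $q=N+1$ then $R=0$, so let $q\le N$. By \eqref{eq:edge}, the $i$-th term of $[R]$ is at most $2^{1-L_{q-1}}U_q(a_i)$.

If $\min U_q\le\frac14\max U_q$, then $q\geq2$, and $\max U_q\le4\Omega_{q-1}^2$ by \eqref{eq:osc}. In this case
\[
[R]\le8n\,2^{-L_{q-1}}\Omega_{q-1}^2 .
\]
If $\min U_q>\frac14\max U_q$, we claim that $[R]\le\mathcal D_q$. Suppose not. Then $\mathcal D_q<[R]\le2n$, so all pairs $(a_i,a_{i+1})$ satisfy (a) for $m_q$. Also $[R]>0$, so its $i$-th term exceeds $-2n\max U_q\geq-8n\,U_q(a_i)$. By \eqref{eq:edge}, some trajectory at $a_i$ from some $m_l\geq m_q$ satisfies
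\[
\sum_{j\to j',\ j>L_{q-1}}2^{-j'}\,\frac{t_j(a_{i+1})}{t_j(a_i)}\le8n+2 .
\]
Consider one of its states $j>L_q$ with $t:=t_j(a_i)\le r_0$. Put $x=\log(1/t)=\Lambda^{\tau(t)+1}\geq\Lambda$. Since $j'\le\tau(t)+1$,
\[
t_j(a_{i+1})/t\le(8n+2)\,2^{\tau(t)+1}\le x^2\le e^{x/2}=t^{-1/2}.
\]
So (b) holds as well. After a cyclic relabelling, Lemma~\ref{lem:confine} shows that $m_q$ confines the whole cycle. This contradicts the choice of $q$ and proves the claim.\medskip

\noindent\textit{Step 3.} By \eqref{eq:BR} and Step 2,
\[
[B]\le\sum_l\mathcal D_l+136\,n\sum_{l<q}2^{-L_l}\Omega_l^2 .
\]
The integers $L_l$ with $l<q$ increase strictly, so $2^{-L_l/2}\Omega_l\le\sum_{j\le l}2^{-(l-j)/2}\,2^{-L_j/2}\omega_j$. Young's convolution inequality gives $\sum_{l<q}2^{-L_l}\Omega_l^2\le12\sum_l2^{-L_l}\omega_l^2$, and \eqref{eq:goal} follows.
\end{proof}

\subsection{Maximality}

Fix a pair $(a,a^*)\in Y\times Y^*$ that is monotonically related to $\Gr(A)$. We first note that $a\in C$. Given $j$, take a marker $m\neq j$ and put $z=r_{L(m)}e_m+4f_m\in\dom A$. Since $\mu_j(z)=0$, the set $Az$ is stable under subtracting positive multiples of $\mu_j$. This forces $\mu_j(a)\geq0$.

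Call $c\in C$ \emph{thick} if $\inf_J2^Jt_J(c)>0$. An example is $c_0=\sum_j2^{-j}e_j$.

\begin{Lem}\label{lem:test}
Let $c$ be thick, let $0<\lambda<1$, and put $y=a+\lambda(c-a)$. If $\Gamma\in\R$ and $\langle c-a,T_L(y)\rangle\le\Gamma$ for all large $L$, then
\begin{equation}\label{eq:test}
\langle c-a,a^*-B(y)\rangle\le\frac{\Phi(c)-\Phi(y)}{1-\lambda}+\Gamma\,W(y).
\end{equation}
\end{Lem}

\begin{proof}
Let $L$ be odd and so large that $t_{L+1}(y)\geq r_L$ and $|\zeta_j(y)|,|\zeta_j(a)|\le1$ for $j>L$. Choose a label term by term so that
\begin{equation}\label{eq:label}
s_0=L,\qquad s_1>L+1,\qquad t_{s_i}(a)\le r_L\,\rho_{i-1}\quad(1\le i\le d).
\end{equation}
Let $m$ be its marker, and put
\[
z=\sum_{j\le L}\bigl(\mu_j(y)e_j+\zeta_j(y)f_j\bigr)+\bigl(t_{L+1}(y)-r_L\bigr)e_{L+1}+r_Le_m\pm4f_m ,
\]
with the sign chosen so that $\langle\pm f_m,a^*\rangle\geq0$. By \eqref{eq:core}, $z\in E$. As $L\to\infty$ we have $z\mp4f_m\to y$ in norm, whence
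\begin{equation}\label{eq:t1}
\langle z-a,a^*\rangle\geq\lambda\langle c-a,a^*\rangle-o(1).
\end{equation}
The points $z$ and $y$ have the same values of $t_1,\dots,t_{L+1}$ and $\zeta_1,\dots,\zeta_L$. These values determine $T_j$ for $j\le L$, as well as $\theta_j$ and $\varphi_j$ for the markers $j\le L$. Since $t_m(z)=r_L$,
\[
B(z)=B(y)+W(y)\Bigl(T_L(y)-\frac{2^{-L}}{r_L}\,t_m\Bigr).
\]
By \eqref{eq:label} we have $t_m(z-a)\geq0$, so
\begin{equation}\label{eq:t2}
\langle z-a,B(z)\rangle\le\lambda\langle c-a,B(y)\rangle+\lambda\,\Gamma\,W(y).
\end{equation}
Choose $\xi_j\in\partial\varphi_j(z)$ for the markers $j\le L$ and for $j=m$. The other $\varphi_j$ vanish at $z$, because the even integer $L+1$ is not a marker. So the sum $\xi$ of the chosen subgradients belongs to $\partial\Phi(z)$. For $j\le L$, the function $\varphi_j$ is invariant under translations along $z-y$, and therefore
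\begin{equation}\label{eq:t3}
\langle z-a,\xi_j\rangle=\frac{\lambda}{1-\lambda}\langle c-y,\xi_j\rangle\le\frac{\lambda}{1-\lambda}\bigl(\varphi_j(c)-\varphi_j(y)\bigr).
\end{equation}
At the point $2z-a$ we have $|\zeta_m|\le9$, $0\le\mu_m\le2r_L$ and $o_i\geq-r_L\rho_{i-1}$, by \eqref{eq:label}. Hence
\begin{equation}\label{eq:t4}
\langle z-a,\xi_m\rangle\le\varphi_m(2z-a)\le3d^2r_L+3\kappa(8+d)^2\,2^{-L}=o(1).
\end{equation}
Insert \eqref{eq:t1}--\eqref{eq:t4} into the inequality $\langle z-a,a^*\rangle\le\langle z-a,B(z)+\xi\rangle$, divide by $\lambda$, and let $L\to\infty$.
\end{proof}

\begin{Prop}\label{prop:max}
The operator \eqref{eq:A} is maximal monotone.
\end{Prop}

\begin{proof}
It is monotone by Proposition~\ref{prop:mono}. We show that the pair $(a,a^*)$ lies in its graph.\medskip

\noindent\textit{Step 1.} We prove that $a\in E$. Given $\ell\geq1$, let $\lambda=r_\ell$. Choose $k\geq1$ with $t_k(a+c_0)\le\lambda$, and then $P\geq k$ with $t_{P+1}(a+c_0)\le r_k$. The point $c=a+c_0+e_P$ is thick. Let $y=a+\lambda(c-a)$.

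By \eqref{eq:noskip}, every trajectory at $y$ from $L\geq k$ has a state $j\in[k,P]$. There $\lambda\le t_j(y)\le2\lambda$ and $t_j(c-a)\geq1$, and the next state is at most $\ell$. The other steps contribute nonpositive terms to $\langle c-a,T_L(y)\rangle$, because $c-a\in C$. So \eqref{eq:test} holds with
\[
\Gamma=-2^{-\ell-1}/r_\ell .
\]
Now let $\ell\to\infty$. Then $\|c-a\|$ stays bounded, $y\to a$, and $\Phi(c)$ stays bounded by \eqref{eq:Phi}. Since $B$ and $W$ are continuous and $\Gamma\to-\infty$, we must have $W(a)=0$.\medskip

\noindent\textit{Step 2.} Let $c$ be any thick point. By \eqref{eq:edge},
\[
(1-\lambda)\langle c-a,T_L(y)\rangle=\langle c-y,T_L(y)\rangle\le2 ,
\]
so \eqref{eq:test} holds with $\Gamma=2/(1-\lambda)$. Let $\lambda\to0$. Since $W(y)\to W(a)=0$ and $\Phi$ is lsc, we obtain
\[
\langle c-a,a^*-B(a)\rangle\le\Phi(c)-\Phi(a).
\]
For an arbitrary $c\in C$, apply this to the thick point $(1-\eta)c+\eta c_0$, use convexity of $\Phi$, and let $\eta\to0$. We conclude that $a^*-B(a)\in\partial\Phi(a)$.
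\end{proof}

\noindent\rule{4cm}{1.6pt}\smallskip\newline
\noindent\textit{Proof of Theorem~B.}\smallskip\newline
Extend the operator \eqref{eq:A} to $X$ by taking all pairs $(y,x^*)\in Y\times X^*$ with $x^*|_Y\in Ay$. The extension is $n$-monotone. Its values are invariant under adding $Y^\perp$, so any pair monotonically related to it has its first component in $Y$. Proposition~\ref{prop:max} then shows that the extension is maximal monotone. We denote it again by $A$. Fix a marker $m$ and put
\[
z^\pm=r_{L(m)}e_m\pm4f_m\in\dom A .
\]
(i). By \eqref{eq:core}, the continuous seminorm $\sup_j|\zeta_j|$ on $Y$ is at least $4$ on $\dom A$. It vanishes at $(z^++z^-)/2$. So the closure of $\dom A$ is not convex, and $A$ is not of type (D) by Fact~\ref{fact:D}.\smallskip

\noindent(ii). Let $U$ be a closed ball centred at $z^+$, so small that $\sup_j|\zeta_j(y-z^+)|\le1$ for $y\in U\cap Y$. By \eqref{eq:core}, $\zeta_m=4$ on $U\cap\dom A$. Extend $\zeta_m$ to $X$ and take $z^*\in Az^+$. For every $t>0$, the pair $(z^+,z^*-t\zeta_m)$ is monotonically related to $\Gr(A+N_U)$. If $A+N_U$ were maximal, we would get $z^*-t\zeta_m\in Az^+$, since $N_U(z^+)=\{0\}$. But $\zeta_m(z^+-z^-)=8$, so for large $t$ this contradicts the monotonicity of $A$.\hfill$\square$\bigskip

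\noindent Together with the reflexive theory, Theorem~B gives the following.

\begin{Cor}
Fix $n\geq3$. For a Banach space $X$, the following are equivalent:\smallskip\\
{\normalfont(i).} $X$ is reflexive;\smallskip\\
{\normalfont(ii).} every maximal monotone, $n$-monotone operator on $X$ is of type {\normalfont(D)};\smallskip\\
{\normalfont(iii).} $A+B$ is maximal monotone whenever $A$ and $B$ are maximal monotone, $n$-monotone operators on $X$ with $\dom A\cap\inte(\dom B)\neq\varnothing$.
\end{Cor}

\begin{Rem}\normalfont
(i). The operator in Theorem~B has to depend on $n$, since an operator serving for all $n$ would be a subdifferential.\smallskip

\noindent(ii). We do not know whether the interior point in Theorem~A can be replaced by convexity of $\dom A$.
\end{Rem}

\end{document}
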